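\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\md}{{\rm d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\operatorname{pow}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\title[Extreme points in Laguerre tessellations]{A short proof of Gaussian approximation for extreme points in Laguerre tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

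\begin{document}

\begin{abstract}
Bhattacharjee and Gusakova showed that the number of extreme points of the $\beta$-, $\beta'$- and Gaussian-Voronoi tessellations in a growing cube has variance of volume order and satisfies Berry--Esseen bounds. We give a short proof which treats the three models at once. It rests on an elementary bound for the probability that the cells of two test seeds meet, and uses neither stabilization nor coverage times. The same argument allows arbitrary bounded Borel windows, lowers the threshold in the $\beta'$-model from $5d+1$ to $2d+1$, and shows that the Wasserstein rate is optimal too.
\end{abstract}

\maketitle

\section{Introduction}

Laguerre tessellations are weighted versions of Voronoi tessellations. Once the generating points carry weights, some of them lose the competition for space altogether, and it is natural to count those which keep a cell. For Poisson input this count is a flat analogue of the number of vertices of a random polytope \cite{SY}. Bhattacharjee and Gusakova \cite{BG} proved a quantitative central limit theorem for it in three basic models. The purpose of this note is to give a short proof of their theorem.

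\subsection*{Model.}
A \emph{seed} is a point $x=(v,h)\in\R^d\times\R$ with location $v$ and height $h$. For $w\in\R^d$ put $\p(w,x):=\|w-v\|^2+h$. The cell of $x$ with respect to a countable set $M$ of seeds is the closed convex set
\[
C(x,M):=\{w\in\R^d\colon \p(w,x)\le \p(w,z)\text{ for all }z\in M\}.
\]
We use this definition whether or not $x\in M$. A seed $x\in M$ is an \emph{extreme point} of $M$ if $\inte C(x,M)\neq\emptyset$.

Let $\eta$ be a Poisson process on $\R^d\times E$ with intensity measure $\Q(\md v\,\md h)=f(h)\,\md v\,\md h$. The three models, which go back to Gusakova, Kabluchko and Th\"ale \cite{GKT1,GKT2}, are
\begin{enumerate}
\item the $\beta$-model $\eta_\beta$, with $E=(0,\infty)$, $f(h)=\gamma c_{d,\beta}h^\beta$ and $\beta>-1$;
\item the $\beta'$-model $\eta'_\beta$, with $E=(-\infty,0)$, $f(h)=\gamma c'_{d,\beta}(-h)^{-\beta}$ and $\beta>d/2+1$;
\item the Gaussian model $\widetilde\eta$, with $E=\R$ and $f(h)=e^h$.
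\end{enumerate}
Here $\gamma>0$, and $c_{d,\beta},c'_{d,\beta}$ are positive normalizing constants whose values play no role.

\subsection*{Main result.}
For a bounded Borel set $W\subset\R^d$ of volume $|W|$, let $F_W$ be the number of extreme points of $\eta$ located in $W$. The Wasserstein distance $d_W(X,Y)$ is the supremum of $|\E\phi(X)-\E\phi(Y)|$ over $1$-Lipschitz functions $\phi$. The Kolmogorov distance $d_K(X,Y)$ is the same supremum over indicators of half-lines $(-\infty,s]$. Let $N$ be a standard normal random variable.

\begin{theorem}\label{thm:main}
Suppose that $\eta$ is $\eta_\beta$ with $\beta>-1$, or $\eta'_\beta$ with $\beta>2d+1$, or $\widetilde\eta$. There are constants $0<c\le C<\infty$, depending only on $d,\beta,\gamma$, such that for every bounded Borel set $W\subset\R^d$ with $|W|\ge1$,
\[
c|W|\le\Var F_W\le C|W|,
\]
and, for $d_*\in\{d_W,d_K\}$,
\[
\frac{c}{\sqrt{|W|}}\le d_*\Big(\frac{F_W-\E F_W}{\sqrt{\Var F_W}},N\Big)\le\frac{C}{\sqrt{|W|}}.
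\]
\end{theorem}

The choice $W=[-n,n]^d$ gives all assertions of \cite[Theorem 1.1]{BG}, where $\beta>5d+1$ is assumed in the $\beta'$-model and optimality is shown for $d_K$.

Central limit theorems for such counts begin with Baryshnikov \cite{Bar}. Schreiber and Yukich \cite{SY} obtained a rate with an extra logarithmic factor in the $\beta$-model with $\beta\ge0$, and \cite{GKT4} gives qualitative results in the $\beta$- and Gaussian models. The proof in \cite{BG} bounds the time at which a cell stops growing by covering a paraboloid with cylinders. It then applies the region-stabilization theorem of \cite{BM} and estimates the resulting integrals separately for each model. The variance is bounded below by planting simplices. More recently, Trauthwein and Yukich \cite{TY} developed a theory of scores that localize in space and time, with Laguerre tessellations among its applications. The methods of \cite{BG} were adapted in \cite{BGH} to seeds lying in their own cell.

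These last three papers localize the scores and then invoke a limit theorem for sums of scores, itself derived from a second-order Poincar\'e inequality of the kind introduced in \cite{LPS}. We apply such an inequality directly, by means of three observations. Write $C_x$ for the cell that a test seed $x$ would receive if it were added to $\eta$.
\begin{enumerate}
\item The first two difference operators of $F_W$ are controlled by the single function $\rho(x,y)=\P(C_x\cap C_y\ne\emptyset)$.
\item The set $C_x\cap C_y$ lies in the cell of one ``midpoint'' seed, and a seed can have a non-empty cell only if $\eta$ misses one of $2^d$ fixed sets. This bounds $\rho$ in all three models.
\item Integrating over translations before anything else produces the factor $|W|$, with no boundary terms.
\end{enumerate}
The same estimates give the variance lower bound, once we note that a seed whose cell is about to vanish destroys no other cell.

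Several ingredients have precedents. Empty orthants are a standard device for convex hulls, see for example \cite{Dwy}. The vanishing of second differences for disjoint test cells is the analogue of the visibility argument for random polytopes, see \cite{TTW} and \cite[Lemma 4.5]{Gry}. Difference operators are integrated over translations in the study of Boolean models \cite{HLS}. The reverse Poincar\'e inequality is due to Schulte and Trapp \cite{ST}, and the lattice argument for optimality follows Englund \cite{Eng}, as in \cite{BG}.

\begin{remark}[Smaller values of $\beta$]\label{rem:range}
In the $\beta'$-model the proof gives the variance bounds for all $\beta>d+1$, and the Wasserstein bounds for all $\beta>3d/2+1$. The first threshold is sharp: if $d/2+1<\beta\le d+1$, then $n^{-d}\Var F_{[-n,n]^d}\to\infty$. Both statements are verified at the end of Section \ref{sec:proof}.
\end{remark}

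\subsection*{Structure of the paper.}
Section \ref{sec:prelim} records the general facts about Poisson functionals that we use. Section \ref{sec:geom} contains the geometry, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $x=(v,h)$ and $y=(u,g)$ for seeds, and $x+t:=(v+t,h)$ for $t\in\R^d$. The law of $\eta$ is invariant under these shifts. Constants implied by $\lesssim$ depend only on $d,\beta,\gamma$ and on fixed exponents, never on $W$ or on seeds. Set
\[
R(x):=R(h):=(1+h_-)^{d/2},\qquad m(s):=\Q\big(\{(u,g)\colon\|u\|^2+g<s\}\big),
\]
where $h_-=\max(-h,0)$ and $s\in\R$. A change of variables shows that, up to a positive constant factor, $m(s)$ equals
\[
\max(s,0)^{\beta+1+d/2},\qquad (-s)^{-(\beta-1-d/2)},\qquad e^s
\]
in the three models respectively, except that $m(s)=\infty$ for $s\ge0$ in the $\beta'$-model. Thus $m$ is non-decreasing and finite on $E$. It tends to $0$ as $s\to-\infty$ and to $\infty$ as $s\uparrow\sup E$. Moreover, for every $\eps>0$,
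\begin{align}
\int_{\R^d}e^{-\eps m(\|u\|^2/8)}\,\md u&<\infty,\label{eq:space}\\
\int_E R(h)^k e^{-\eps m(h)}f(h)\,\md h&<\infty,\qquad k=0,\dots,4.\label{eq:height}
\end{align}
In \eqref{eq:height}, the exponential factor gives convergence at the right end of $E$. At the left end convergence is automatic, except in the $\beta'$-model, where it means $\beta>kd/2+1$. This is the only use of the assumption $\beta>2d+1$.

\subsection{General bounds for Poisson functionals}
The Mecke formula \cite[Theorem 4.4]{LP} states that, for measurable $G\ge0$ and with the sum running over $k$-tuples of distinct points,
\[
\E\sum_{z_1,\dots,z_k\in\eta}^{\ne}G(z_1,\dots,z_k,\eta)=\int\E\, G(z_1,\dots,z_k,\eta\cup\{z_1,\dots,z_k\})\,\Q^k(\md z).
\]

Let $F=F(\eta)$ be square integrable, with variance $\sigma^2$. Put $D_xF:=F(\eta\cup\{x\})-F(\eta)$ and $D^2_{x,y}F:=D_yD_xF$, and define $D^k$ by iteration. With
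\[
a(x):=(\E|D_xF|^4)^{1/4},\qquad b(x,y):=(\E|D^2_{x,y}F|^4)^{1/4}=b(y,x),
\]
consider the integrals
\begin{gather*}
I_p:=\int\E|D_xF|^p\,\Q(\md x),\qquad J:=\iint\E(D^2_{x,y}F)^2\,\Q(\md y)\Q(\md x),\\
A:=\int\Big(\int\big[a(y)+b(x,y)\big]\,b(x,y)\,\Q(\md y)\Big)^2\Q(\md x),\\
B:=\iint b(x,y)\big[a(x)+b(x,y)\big]\big[a(y)+b(x,y)\big]^2\,\Q(\md y)\Q(\md x).
\end{gather*}
We use the second-order Poincar\'e inequality in the following form. It holds for any Poisson process with $\sigma$-finite intensity measure.

\begin{theorem}[Trauthwein {\cite[Theorem 3.4]{Tra}}]\label{thm:SOP}
Suppose that $I_2<\infty$ and $\sigma>0$, and let $\widehat F=(F-\E F)/\sigma$. Then, with an absolute constant $C_0$,
\[
d_W(\widehat F,N)\le C_0\Big(\frac{\sqrt A}{\sigma^2}+\frac{I_3}{\sigma^3}\Big),\qquad
d_K(\widehat F,N)\le C_0\,\frac{\sqrt{A+B+I_4}}{\sigma^2}.
\]
\end{theorem}

This is the case $p=q=2$ of the cited theorem, with its terms grouped. Up to absolute constants, its $\gamma_1,\gamma_2$ are at most $\sqrt A/\sigma^2$, its $\gamma_3$ and $\gamma_4$ are $I_3/\sigma^3$ and $\sqrt{I_4}/\sigma^2$, and its $\gamma_5,\gamma_6,\gamma_7$ are at most $\sqrt B/\sigma^2$.

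For the variance we use the Poincar\'e inequality together with a version of its converse from \cite{ST}.

\begin{lemma}\label{lem:var}
If $0<I_2<\infty$ and $J<\infty$, then $I_2^2/(I_2+J)\le\sigma^2\le I_2$.
\end{lemma}

\begin{proof}
Let $\alpha_k:=\frac1{k!}\int(\E D^kF)^2\,\md\Q^k$. The Fock space identity \cite[Theorem 18.6]{LP} says that $\E F^2=(\E F)^2+\sum_{k\ge1}\alpha_k$. Applying it also to $D_xF$ and $D^2_{x,y}F$ and integrating, we get
\[
\sigma^2=\sum_{k\ge1}\alpha_k,\qquad I_2=\sum_{k\ge1}k\alpha_k,\qquad I_2+J=\sum_{k\ge1}k^2\alpha_k.
\]
The upper bound is now clear, and the lower bound is the Cauchy--Schwarz inequality.
\end{proof}

\section{Properties of test cells}\label{sec:geom}

Let $\varphi(w):=\inf_{z\in\eta}\p(w,z)$. For any seed $x\in\R^d\times\R$ write
\[
C_x:=C(x,\eta)=\{w\colon\p(w,x)\le\varphi(w)\},\qquad U_x:=\inte C_x.
\]
We write $x\sim y$ if $C_x\cap C_y\ne\emptyset$. In particular, $x\sim x$ means $C_x\neq\emptyset$. For deterministic $x,y$ put
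\[
\rho(x,y):=\P(x\sim y),\qquad N_x:=1+\#\{z\in\eta\colon z\sim x\}.
\]

\subsection{The probability that two cells meet}

\begin{prop}\label{prop:rho}
For all seeds $x=(v,h)$ and $y=(u,g)$,
\[
\rho(x,y)\le 2^d\exp\Big(-2^{-d}\,m\Big(\max\Big\{h,\;g,\;\frac{h+g}2+\frac{\|u-v\|^2}4\Big\}\Big)\Big).
\]
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:one}
\P(C_x\ne\emptyset)\le2^d\exp(-2^{-d}m(h)).
\end{equation}
By stationarity we may take $v=0$. If $w\in C_x$, then every $(v',h')\in\eta$ satisfies $\|w\|^2+h\le\|w-v'\|^2+h'$, that is,
\[
h+2\langle w,v'\rangle\le\|v'\|^2+h'.
\]
Let $O$ be a closed coordinate orthant containing $w$. Then $\langle w,v'\rangle\ge0$ for $v'\in O$, so $\eta$ has no point in $\{(v',h')\colon v'\in O,\ \|v'\|^2+h'<h\}$. There are $2^d$ such sets, each of $\Q$-measure $2^{-d}m(h)$, and \eqref{eq:one} follows.

Now consider the seed
\[
z:=\Big(\frac{u+v}2,\ \frac{h+g}2+\frac{\|u-v\|^2}4\Big).
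\]
By the parallelogram law, $\p(\cdot,z)=\frac12\p(\cdot,x)+\frac12\p(\cdot,y)$. Hence $C_x\cap C_y\subset C_z$. So if $x\sim y$, then $C_x$, $C_y$ and $C_z$ are all non-empty, and we apply \eqref{eq:one} to the highest of the three seeds.
\end{proof}

\begin{lemma}\label{lem:int}
Let $\theta>0$, $\eps=2^{-d}\theta/3$ and $j\in\{0,1,2\}$. For every $x=(v,h)$,
\begin{equation}\label{eq:key}
\int R(y)^j\rho(x,y)^\theta\,\Q(\md y)\lesssim R(h)\,e^{-\eps m(h)}.
\end{equation}
Moreover, $\E N_x^k\lesssim R(x)^k$ and $\E F_W^k<\infty$ for every integer $k\ge1$.
\end{lemma}

\begin{proof}
Put $s=(h+g)/2$. A maximum is at least an average, so Proposition \ref{prop:rho} gives
\[
\rho(x,y)^\theta\lesssim e^{-\eps m(h)}\,e^{-\eps m(g)}\,e^{-\eps m(s+\|u-v\|^2/4)}.
\]
Outside the ball $\{u\colon\|u-v\|^2\le8s_-\}$ we have $s+\|u-v\|^2/4\ge\|u-v\|^2/8$. By \eqref{eq:space}, the integral of the last factor over $u\in\R^d$ is therefore $\lesssim(1+s_-)^{d/2}\le R(h)R(g)$. Integrating over $g$ and using \eqref{eq:height} with $k=j+1$ proves \eqref{eq:key}.

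Cells shrink when seeds are added. So, by the Mecke formula, the $k$th factorial moment of $N_x-1$ is at most
\[
\int\P(z_1\sim x,\dots,z_k\sim x)\,\Q^k(\md z)\le\Big(\int\rho(x,y)^{1/k}\,\Q(\md y)\Big)^k\lesssim R(x)^k.
\]
Here we bounded the probability of the intersection by the geometric mean of the $k$ probabilities, and then used \eqref{eq:key} with $j=0$. Since $R\ge1$, the bound for the ordinary moments follows. In the same way, the $k$th factorial moment of $F_W$ is at most $(\int_{W\times E}\rho(y,y)^{1/k}\,\Q(\md y))^k$. This is finite by \eqref{eq:one} and \eqref{eq:height} with exponent $0$.
\end{proof}

\subsection{Adding one or two seeds}
Say that a seed $x\notin\eta$ \emph{removes} $z\in\eta$ if $\emptyset\ne U_z\subset C_x$.

\begin{lemma}\label{lem:diff}
For distinct seeds $x,y\notin\eta$ there are signed measures $\nu_x$ and $\nu_{x,y}$ on $\R^d$, not depending on $W$, such that $D_xF_W=\nu_x(W)$ and $D^2_{x,y}F_W=\nu_{x,y}(W)$. Their total variations satisfy
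\[
\|\nu_x\|\le N_x\ind(x\sim x),\qquad\|\nu_{x,y}\|\le2N_x\ind(x\sim y).
\]
\end{lemma}

\begin{proof}
Let $z\in\eta$. The function $\p(\cdot,z)-\p(\cdot,x)$ is affine and not identically zero. So the interior of the set where it is non-positive is the set where it is negative. Since $\p(\cdot,z)=\varphi$ on $C_z$, it follows that
\[
\inte C(z,\eta\cup\{x\})=U_z\setminus C_x,\qquad \inte C(z,\eta\cup\{x,y\})=U_z\setminus(C_x\cup C_y).
\]
The first identity gives
\begin{equation}\label{eq:D}
D_xF_W=\ind(v\in W,\ U_x\ne\emptyset)-\#\{z\in\eta\text{ located in }W\colon x\text{ removes }z\},
\end{equation}
which proves the assertion about $\nu_x$.

The measure $\nu_{x,y}$ consists of atoms at the locations of $x$, of $y$ and of the extreme points $z$ of $\eta$. The atom belonging to such a $z$ has mass
\[
\ind(U_z\subset C_x)+\ind(U_z\subset C_y)-\ind(U_z\subset C_x\cup C_y)\in\{-1,0,1\},
\]
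which is zero unless $z\sim x$. The atom belonging to $x$ has mass $-1$ if $x$ is extreme in $\eta\cup\{x\}$ but not in $\eta\cup\{x,y\}$, and mass $0$ otherwise. The same holds with $x$ and $y$ exchanged. Hence $\|\nu_{x,y}\|\le N_x+1\le2N_x$.

Finally, suppose that the closed sets $C_x$ and $C_y$ are disjoint. A non-empty convex set $U_z$ contained in their union lies in exactly one of them, so the atom of $z$ vanishes. On $C_x$ we have $\p(\cdot,x)\le\varphi<\p(\cdot,y)$, so adding $y$ does not change the cell of $x$, and vice versa. Thus $\nu_{x,y}=0$.
\end{proof}

\subsection{A lower bound for the first difference}

\begin{prop}\label{prop:lower}
We have $\int\E(D_xF_W)^2\,\Q(\md x)\gtrsim|W|$.
\end{prop}

\begin{proof}
Call $x$ \emph{good} if $U_x\neq\emptyset$ and $x$ removes no point of $\eta$. By \eqref{eq:D}, a good seed located in $W$ has $D_xF_W=1$. By stationarity it therefore suffices to show that
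\begin{equation}\label{eq:good}
\int_E\P\big((0,h)\text{ is good}\big)f(h)\,\md h>0.
\end{equation}
We raise the seed $(0,h)$ until its cell is about to vanish.

The function $\psi(w):=\varphi(w)-\|w\|^2$ is an infimum of affine functions, hence concave. Since $\P(\varphi(w)\ge s)=e^{-m(s)}\to1$ as $s\to-\infty$, it is almost surely finite on $\Z^d$, and thus finite and continuous on $\R^d$. Put $h^*:=\sup\psi$. We have $C_{(0,h)}=\{\psi\ge h\}$, so $U_{(0,h)}\ne\emptyset$ whenever $h<h^*$. By \eqref{eq:one}, $h^*<\sup E$ almost surely. Also $h^*\ge\varphi(0)$, so $\P(h^*>h_0)>0$ for every $h_0\in E$. Fix one such $h_0$.

An extreme point $z=(u,g)$ of $\eta$ is removed by $(0,h)$ exactly when $h\le h_z:=\inf_{U_z}\psi$. On the open set $U_z$ the function $\psi$ is affine with gradient $-2u$, and almost surely no point of $\eta$ has $u=0$. Hence $h_z<h^*$. Moreover, at most $N_{(0,h_0)}<\infty$ extreme points have $h_z\ge h_0$. So, almost surely on $\{h^*>h_0\}$, the seed $(0,h)$ is good for all $h$ in a non-empty interval $(h',h^*)\subset E$. As $f>0$ on $E$, Fubini's theorem gives \eqref{eq:good}.
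\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $F=F_W$, which is square integrable by Lemma \ref{lem:int}. We first show that
\begin{equation}\label{eq:goal}
I_2+I_3+I_4+J+A+B\lesssim|W|.
\end{equation}

\medskip
\noindent\emph{Step 1: integration over translations.}
For a finite signed measure $\nu$ on $\R^d$ and $p\ge1$,
\[
\int_{\R^d}|\nu(W-t)|^p\,\md t\le\|\nu\|^{p-1}\int_{\R^d}|\nu|(W-t)\,\md t=|W|\,\|\nu\|^p.
\]
By stationarity, $D_{x+t}F$ has the law of $\nu_x(W-t)$, and $D^2_{x+t,y+t}F$ has the law of $\nu_{x,y}(W-t)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:int}, $\E[N_x^p\ind(x\sim y)]\lesssim R(x)^p\rho(x,y)^{1/2}$ for integers $p\ge1$. Lemma \ref{lem:diff} and the symmetry of $D^2$ now give, for $p\in\{2,3,4\}$ and $x\neq y$,
\begin{align}
\int_{\R^d}\E|D_{x+t}F|^p\,\md t&\lesssim|W|\,R(x)^p\rho(x,x)^{1/2},\label{eq:av1}\\
\int_{\R^d}\E|D^2_{x+t,y+t}F|^p\,\md t&\lesssim|W|\min\{R(x),R(y)\}^p\rho(x,y)^{1/2}.\label{eq:av2}
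\end{align}

\medskip
\noindent\emph{Step 2: the integrals in \eqref{eq:goal}.}
Let $x_h:=(0,h)$. By \eqref{eq:key} there is $\eps>0$ such that
\[
S_j(h):=\int R(y)^j\rho(x_h,y)^{1/8}\,\Q(\md y)\lesssim R(h)e^{-\eps m(h)},\qquad j=1,2.
\]
In each integral we write $x=x_h+t$, so that $\Q(\md x)=\md t\,f(h)\,\md h$. We shift the other integration variables by the same $t$, which preserves $\Q$, and integrate over $t$ first. From \eqref{eq:av1}, \eqref{eq:one} and \eqref{eq:av2},
\[
I_p\lesssim|W|\int_ER(h)^pe^{-\eps m(h)}f(h)\,\md h,\qquad
J\lesssim|W|\int_ER(h)S_1(h)f(h)\,\md h,
\]
after decreasing $\eps$ if necessary. Next, the case $p=4$ of \eqref{eq:av1} and \eqref{eq:av2} shows that
\begin{align*}
\|b(x+t,y+t)\|_{L^4(\md t)}&\lesssim|W|^{1/4}\min\{R(x),R(y)\}\,\rho(x,y)^{1/8},\\
\|a(y+t)+b(x+t,y+t)\|_{L^4(\md t)}&\lesssim|W|^{1/4}R(y).
\end{align*}
Once the square in $A$ is written as a double integral, the integrands of $A$ and $B$ are products of four factors of these two kinds. Apply H\"older's inequality in $t$ with exponents $(4,4,4,4)$. Bounding the minimum by $R(y)$ in $A$ and by $R(x)$ in $B$, we obtain
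\[
A\lesssim|W|\int_ES_2(h)^2f(h)\,\md h,\qquad B\lesssim|W|\int_ER(h)^2S_2(h)f(h)\,\md h.
\]
All these integrals over $E$ are finite by \eqref{eq:height}. This proves \eqref{eq:goal}.

\medskip
\noindent\emph{Step 3: variance and rates.}
We have $I_2\gtrsim|W|$ by Proposition \ref{prop:lower}, and $I_2+J\lesssim|W|$ by \eqref{eq:goal}. So Lemma \ref{lem:var} gives $|W|\lesssim\sigma^2\lesssim|W|$. Theorem \ref{thm:SOP} and \eqref{eq:goal} then give $d_*(\widehat F,N)\lesssim|W|^{-1/2}$ for both distances.

\medskip
\noindent\emph{Step 4: optimality.}
The variable $\widehat F$ takes values in $L:=(\Z-\E F)/\sigma$. By Step 3 and $|W|\ge1$, the spacing $1/\sigma$ of $L$ is at most a constant $r=r(d,\beta,\gamma)$. The normal density is bounded below on $[-r,r]$. This interval contains an open interval $\Delta$ of length $1/\sigma$ that misses $L$, so
\[
2d_K(\widehat F,N)\ge\P(N\in\Delta)\gtrsim1/\sigma.
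\]
The function $\dist(\cdot,L)$ is $1$-Lipschitz and vanishes at $\widehat F$. Its integral over one period is $1/(4\sigma^2)$, and $[-r,r]$ contains at least $r\sigma$ periods. Hence
\[
d_W(\widehat F,N)\ge\E\dist(N,L)\gtrsim1/\sigma.
\]
Since $\sigma^2\lesssim|W|$, the proof is complete.\qed

\begin{proof}[Proof of Remark \ref{rem:range}]
The variance bounds used \eqref{eq:height} only for $k\le2$, and the Wasserstein bounds used it only for $k\le3$. This gives the thresholds $d+1$ and $3d/2+1$.

Now let $d/2+1<\beta\le d+1$ and $W=[-n,n]^d$. Then \eqref{eq:height} still holds for $k\le1$, so $F_W$ is square integrable. Almost surely the points of $\eta'_\beta$ accumulate at every point of $\R^d\times\{0\}$, so $\varphi\le0$ everywhere. Let $z=(u,g)$ be an extreme point with $g\ge-1$. For $w\in C_z$ we then have $\varphi(w)\ge-1$ and $\|w-u\|\le1$. If $x=(v,-r^2)$ with $r\ge4$ and $\|u-v\|\le r/2$, then
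\[
\p(w,x)\le(r/2+1)^2-r^2\le-1\le\varphi(w),\qquad w\in C_z,
\]
so $x$ removes $z$. Extreme points with $g\ge-1$ have positive intensity, by the Mecke formula and because $\P(h^*>g)>0$ for all $g\in E$ (see the proof of Proposition \ref{prop:lower}). By \eqref{eq:D} there is thus a constant $r_0$ such that $-\E D_xF_W\gtrsim r^d$ for $v\in[-n/2,n/2]^d$ and $r_0\le r\le n$. The first term $\alpha_1$ of the Fock space identity yields
\[
\Var F_W\ge\int(\E D_xF_W)^2\,\Q(\md x)\gtrsim n^d\int_{r_0}^nr^{2d+1-2\beta}\,\md r.
\]
For $\beta\le d+1$ the last integral tends to infinity with $n$.
\end{proof}

\end{document}
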